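\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Newton}{Newton}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sref}{\mathcal{S}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\wo}{w_\circ}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\cvec}{\mathsf{c}}
\newcommand{\dvec}{\mathsf{d}}
\newcommand{\gvec}{\mathsf{g}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Root}[2]{\mathsf{r}(#1,#2)}
\newcommand{\Weight}[2]{\mathsf{w}(#1,#2)}
\newcommand{\greedy}{I_{\mathrm{g}}}
\newcommand{\antigreedy}{I_{\mathrm{ag}}}
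\newcommand{\ip}[2]{\langle #1 \mid #2 \rangle}
\newcommand{\Dfn}[1]{\emph{#1}}

\title[Cluster algebras from subword complexes: a short proof]{A short proof of the subword complex description of acyclic finite type cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  S.~B.~Brodsky and C.~Stump read off the $c$- and $g$-vectors of an acyclic cluster algebra of finite type from a subword complex.
  In type~$A_n$ and in rank at most~$8$, they also read off the monomials of the $F$-polynomials.
  We derive the description of the $c$-vectors, the $g$-vectors and the Newton polytopes, in all finite types at once, from a telescoping sum and the definition of mutation.
  The monomials in type~$A_n$ follow immediately.
  For the monomials in the other types, we add a short $\mathfrak{sl}_2$-argument to a formula of S.-W.~Yang and A.~Zelevinsky.
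\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a finite crystallographic root system~$\Phi$ spanning an $n$-dimensional Euclidean space~$V$, with Coxeter system $(W,\sref)$, simple roots~$\alpha_s$ and fundamental weights~$\omega_s$.
We write $\beta^\vee = 2\beta/\ip{\beta}{\beta}$, so that $\ip{\omega_s}{\alpha_t^\vee} = \delta_{st}$, and we set $a_{st} = \ip{\alpha_t}{\alpha_s^\vee}$.
A Coxeter element $c = s_1\cdots s_n$ determines the matrix $\sfM_c = (b_{st})$ with zero diagonal and
\[
  b_{st} = \begin{cases} -a_{st} & \text{if $s$ precedes $t$ in $c$,} \\ \phantom{-}a_{st} & \text{if $t$ precedes $s$ in $c$.} \end{cases}
\]
Let $\Alg(W,c)$ be the cluster algebra with initial exchange matrix~$\sfM_c$, initial cluster~$\x$ and principal coefficients~$\y$.

Each cluster variable~$u$ is a Laurent polynomial in~$\x$ and a polynomial in~$\y$, see~\cite[Proposition~3.6]{FZ07}.
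Its \Dfn{$d$-vector} $\dvec(u)$ records the exponents of its denominator, its \Dfn{$g$-vector} is defined by $u(\x,\mathbf{0}) = \x^{\gvec(u)}$, and its \Dfn{$F$-polynomial} is $u(\mathbf{1},\y)$.
The \Dfn{$c$-vectors} of a seed are the columns of the lower half of its extended exchange matrix.
We read $g$-vectors in the basis of fundamental weights, and we read $c$-vectors, $d$-vectors and exponents of~$\y$ in the basis of simple roots.

\medskip

C.~Ceballos, J.-P.~Labb\'e and C.~Stump identified in~\cite{CLS14} the cluster complex of $\Alg(W,c)$ with a subword complex in the sense of A.~Knutson and E.~Miller~\cite{KM04}.
S.~B.~Brodsky and C.~Stump then located the above data in this complex~\cite{BS16}.
Their description has three parts, whose existing proofs go as follows.
\begin{itemize}
  \item \emph{The $c$- and $g$-vectors are the root and weight configurations.}
  The proof in~\cite{BS16} rests on the description of all exchange matrices and of their signs by V.~Pilaud and C.~Stump~\cite{PS15}, and on the tropical duality of T.~Nakanishi and A.~Zelevinsky~\cite{NZ12}.
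  Another route combines~\cite{PS15} with the frameworks of N.~Reading and D.~Speyer~\cite{RS16}.

  \item \emph{The weight function gives the Newton polytopes of the $F$-polynomials.}
  This is shown in~\cite{BS16} by $T$-paths in type~$A_n$ and by computer in rank at most~$8$.
  D.~Jahn, R.~L\"owe and C.~Stump settled all types in~\cite[Theorem~1.3]{JLS20} by comparing two sets of generators of the type cone of the $g$-vector fan.
  They use results obtained from quiver representations~\cite{BCD18,PPPP19} and from folding~\cite{AHL21}.

  \item \emph{Every lattice point of such a Newton polytope is an exponent.}
  This is shown in~\cite{BS16} in the same cases as the second part.
  It was later proven by J.~Fei for acyclic quivers~\cite{Fei19}, and in general by F.~Li and J.~Pan as part of their theory of polytope bases~\cite{LP22}.
\end{itemize}

\smallskip
\begin{center}
  \emph{Our purpose is to prove these known statements directly\\ and without distinguishing types.}
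\end{center}
\smallskip

The argument has two ingredients.
\begin{enumerate}
  \item In Lemma~\ref{lem:duality}, we compare the prefixes of the whole word with the prefixes of the complement of a facet.
  The differences telescope to $1-c$, and cancelling this factor shows that the weights and coroots of the facet are dual bases.
  \item In Lemma~\ref{lem:knitting}, we mutate once along the word.
  This meets every cluster variable, and gives its $g$-vector and one exchange relation for it.
\end{enumerate}
The first two parts of the description then take one induction each, and the third is immediate in type~$A_n$.
Up to that point we use no sortable elements, brick polytopes, type cones, surfaces or representations.
We never compute the exchange matrix of a general seed, and sign-coherence is a conclusion rather than an input.
Only the third part outside type~$A_n$ needs a further result, which is recalled in Theorem~\ref{thm:YZ}.

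The next two remarks record where the ingredients come from.

\begin{remark}
  The duality in Lemma~\ref{lem:duality} is known from~\cite[Proposition~6.6]{PS15}.
  Comparing the word with its subword is how K.~Igusa and R.~Schiffler attach a reflection factorization of~$c$ to a facet, see~\cite[Lemma~3.2]{IS10} and~\cite[Proposition~2.8]{CLS14}.
  The idea of applying $(1-c)^{-1}$ to such factorizations is due to T.~Brady and C.~Watt~\cite{BW08}; a related computation appears in~\cite{BGST26}.
  We combine the two in the identity~\eqref{eq:telescope}, whose partial sums also control the weight function outside the facet.
  This is what makes the induction in Proposition~\ref{prop:support} work.
\end{remark}

\begin{remark}
  The statement of Lemma~\ref{lem:knitting} is contained in the work of S.-W.~Yang and A.~Zelevinsky~\cite[Theorems~1.5, 1.8 and~1.10]{YZ08}; we prove it by the usual knitting computation.
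  Its mesh relations also underlie~\cite{BCD18}, and their tropical versions are studied in~\cite{CSL23}.
  The check that mutation preserves the pairing of $c$- and $g$-vectors is the one behind~\cite{NZ12}.
  Lattice points are treated by induction along a mutation sequence in~\cite{LP22} as well.
\end{remark}

\begin{example}\label{ex:B2}
  Our running example is type~$B_2$ with $c = s_1s_2$, $a_{12} = -1$ and $a_{21} = -2$.
  Besides $u_1 = x_1$ and $u_2 = x_2$, there are four cluster variables:
  \[
    \begin{array}{|c|c|c|c|}
      \hline
      & \text{$d$-vector} & \text{$g$-vector} & \text{$F$-polynomial} \\ \hline
      u_3 & \alpha_1 & 2\omega_2-\omega_1 & 1+y_1 \\
      u_4 & \alpha_1+\alpha_2 & \omega_2-\omega_1 & 1+y_1+y_1y_2 \\
      u_5 & \alpha_1+2\alpha_2 & -\omega_1 & 1+y_1+2y_1y_2+y_1y_2^2 \\
      u_6 & \alpha_2 & -\omega_2 & 1+y_2 \\ \hline
    \end{array}
  \]
\end{example}

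\section{Definitions and main results}

Two simple reflections are \Dfn{neighbors} if they do not commute.
We call~$s$ \Dfn{initial} in a Coxeter element if it precedes all its neighbors or, equivalently, if it begins some reduced word for that element.
From $s\omega_t = \omega_t - \delta_{st}\alpha_s$ and $\alpha_s = \sum_t a_{ts}\omega_t$ we get
\begin{equation}\label{eq:mesh}
  \sum_{t \neq s} (-a_{ts})\,\omega_t = 2\omega_s - \alpha_s = \omega_s + s\omega_s .
\end{equation}

Let $\Q = q_1\cdots q_m$ be the word $s_1\cdots s_n$ followed by the \Dfn{$c$-sorting word} of the longest element~$\wo$.
The latter is the leftmost reduced word for~$\wo$ inside $(s_1\cdots s_n)^\infty$.
A \Dfn{facet} of the subword complex of~$\Q$ is an $n$-subset $I \subseteq [m] = \{1,\dots,m\}$ whose complement spells a reduced word for~$\wo$.
In lexicographic order, the first facet is $\greedy = [n]$, and the last one is denoted by~$\antigreedy$.
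Given a facet~$I$, let~$\pi_k$ be the product, from left to right, of the~$q_l$ with $l < k$ and $l \notin I$.
The \Dfn{root function} and the \Dfn{weight function} of~$I$ are
\[
  \Root{I}{k} = \pi_k\alpha_{q_k} \qquad\text{and}\qquad \Weight{I}{k} = \pi_k\omega_{q_k}.
\]

For $n < k \leq m+1$, put $\sigma_k = q_{n+1}\cdots q_{k-1}$.
The positions of~$\Q$ are labelled by the almost positive roots
\[
  \beta_k = -\alpha_{s_k} \quad (k \leq n), \qquad \beta_k = \sigma_k\alpha_{q_k} \in \Phi^+ \quad (n < k \leq m).
\]
The results of~\cite{BS16} are formulated by means of the following dictionary, see~\cite[Section~2]{BS16}.

\begin{theorem}[{\cite[Theorem~1.9]{FZ03}, \cite[Theorem~2.2]{CLS14}}]\label{thm:dictionary}
  For each $k \in [m]$, exactly one cluster variable~$u_k$ of $\Alg(W,c)$ has $d$-vector~$\beta_k$.
  The clusters are the sets $\{u_i : i \in I\}$, where~$I$ is a facet.
  \qed
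\end{theorem}

We write~$\F_k$ for the $F$-polynomial of~$u_k$.
The only other fact about~$\Q$ that we import is the following.

\begin{lemma}[{part of \cite[Theorem~2.7]{CLS14}}]\label{lem:alternate}
  The occurrences of any two neighbors alternate in~$\Q$.
  \qed
\end{lemma}

We can now state the results.
The first one is~\cite[Theorem~2.8 and Corollary~2.9]{BS16}, in the numbering of the preprint.

\begin{theorem}\label{thm:vectors}
  Let~$I$ be a facet and $i \in I$.
  In the seed corresponding to~$I$, the variable~$u_i$ has $c$-vector $\Root{I}{i}$ and $g$-vector $\Weight{I}{i}$.
  The $c$-vectors of the seed are sign-coherent and form a basis of the root lattice, and its $g$-vectors form a basis of the weight lattice.
\end{theorem}

The other two are~\cite[Conjectures~2.11 and~2.12]{BS16}, and thus contain~\cite[Theorems~2.13 and~2.15]{BS16}.
Here, $\Newton(\F_k) \subset V$ is the convex hull of the exponents of~$\F_k$.

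\begin{theorem}\label{thm:newton}
  For every $k \in [m]$,
  \[
    \Newton(\F_k) = \conv\big\{ \Weight{I}{k} - \Weight{\antigreedy}{k} \;:\; I \text{ a facet} \big\}.
  \]
\end{theorem}

\begin{theorem}\label{thm:lattice}
  The exponents of~$\F_k$ are exactly the points of the root lattice in $\Newton(\F_k)$.
\end{theorem}

\begin{example}
  In Example~\ref{ex:B2} we have $\Q = s_1s_2\,s_1s_2s_1s_2$, and the facets are the pairs of cyclically consecutive positions.
  The facet $\{3,4\}$ has the roots $\alpha_1+2\alpha_2$ and $-\alpha_1-\alpha_2$.
  Their coroots $\alpha_1^\vee+\alpha_2^\vee$ and $-2\alpha_1^\vee-\alpha_2^\vee$ are dual to the $g$-vectors of~$u_3$ and~$u_4$.
  The difference $\Weight{I}{5} - \Weight{\antigreedy}{5}$ is $\alpha_1+2\alpha_2$ for $I = \{1,2\}, \{2,3\}, \{3,4\}$, it is~$0$ for $I = \{4,5\}, \{5,6\}$, and it is~$\alpha_1$ for $I = \{1,6\}$.
  The resulting triangle has one more lattice point, which accounts for the term $2y_1y_2$ of~$\F_5$.
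\end{example}

\section{Proof of Theorem~\ref{thm:vectors}}

We attach to the whole word~$\Q$ the data
\[
  \gamma_k = q_1\cdots q_{k-1}, \qquad c^{(k)} = \gamma_k^{-1}c\,\gamma_k, \qquad \lambda_k = \gamma_k\omega_{q_k}.
\]
Conjugating a Coxeter element by an initial letter moves this letter behind all its neighbors.
By Lemma~\ref{lem:alternate} and induction on~$k$, each~$c^{(k)}$ is therefore a Coxeter element in which, of any two neighbors, the one whose turn it is in~$\Q$ comes first.
In particular,~$q_k$ is initial in~$c^{(k)}$.
Hence $c^{(k)}\omega_{q_k} = q_k\omega_{q_k}$, which says that
\begin{equation}\label{eq:coxeter}
  c\lambda_k = \gamma_{k+1}\omega_{q_k}, \qquad\text{or equivalently}\qquad (1-c)\lambda_k = \gamma_k\alpha_{q_k}.
\end{equation}
The roots $\gamma_k\alpha_{q_k}$ with $k \leq n$ are unitriangular in the simple roots, so $1-c$ is invertible.

\begin{lemma}\label{lem:duality}
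  Let~$I$ be a facet and $i \in I$.
  \begin{enumerate}
    \item\label{it:dual} The vectors $(\lambda_j)_{j \in I}$ and $(\Root{I}{j}^\vee)_{j \in I}$ are dual bases of~$V$.
    \item\label{it:inside} We have $\Weight{I}{i} = \lambda_i$.
    \item\label{it:outside} The number $\ip{\lambda_i}{\Weight{I}{k}}$ equals $\ip{\lambda_i}{\lambda_k}$ if $k \leq i$, and $\ip{c\lambda_i}{\lambda_k}$ if $k > i$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Set $\tau_k = \gamma_k\pi_k^{-1}$, so that $\tau_1 = 1$ and $\tau_{m+1} = (c\wo)\wo^{-1} = c$.
  If $j \notin I$, then $\tau_{j+1} = \tau_j$.
  If $j \in I$ and $v \in V$, then~\eqref{eq:coxeter} gives
  \[
    (\tau_j - \tau_{j+1})v = \gamma_j(1-q_j)\pi_j^{-1}v = \ip{v}{\Root{I}{j}^\vee}\,(1-c)\lambda_j .
  \]
  Summing over $j < k$, we obtain
  \begin{equation}\label{eq:telescope}
    (1-\tau_k)v = (1-c)\sum_{j \in I,\ j < k} \ip{v}{\Root{I}{j}^\vee}\,\lambda_j .
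  \end{equation}
  For $k = m+1$ we cancel $1-c$ and find $v = \sum_{j \in I}\ip{v}{\Root{I}{j}^\vee}\lambda_j$.
  Since $|I| = n$, this proves~\eqref{it:dual}.
  Taking $v = \lambda_i$ in~\eqref{eq:telescope} now shows that $\tau_k\lambda_i$ is~$\lambda_i$ for $k \leq i$ and~$c\lambda_i$ for $k > i$.
  As $\Weight{I}{k} = \tau_k^{-1}\lambda_k$ and~$\tau_k$ is orthogonal, \eqref{it:inside} and~\eqref{it:outside} follow.
\end{proof}

We turn to the cluster algebra, and write $[a]_+ = \max(a,0)$.
Consider a seed with exchange matrix~$(b_{st})$, variables~$z_t$, $c$-vectors~$\cvec_t$ and $g$-vectors~$\gvec_t$, all indexed by~$\sref$.
Suppose that $\varepsilon\cvec_s$ is a positive root for a sign~$\varepsilon$.
The definition of mutation in direction~$s$ then reads
\begin{gather}
  z_sz_s' = \y^{\varepsilon\cvec_s}\prod_{t \neq s} z_t^{[\varepsilon b_{ts}]_+} + \prod_{t \neq s} z_t^{[-\varepsilon b_{ts}]_+}, \label{eq:zmut} \\
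  \cvec_s' = -\cvec_s, \qquad \cvec_t' = \cvec_t + [\varepsilon b_{st}]_+\,\cvec_s \quad (t \neq s). \label{eq:cmut}
\end{gather}
Setting $\y = \mathbf{0}$ in~\eqref{eq:zmut} yields
\begin{equation}\label{eq:gmut}
  \gvec_s' = -\gvec_s + \sum_{t \neq s} [-\varepsilon b_{ts}]_+\,\gvec_t .
\end{equation}

For $k > n$ and $t \in \sref$, let~$k_t$ be the last position before~$k$ that carries the letter~$t$.
By~\eqref{eq:coxeter} we have $c\lambda_{k_t} = \gamma_k\omega_t$.
Since $\gamma_k = c\sigma_k$, it follows for $s = q_k$ that
\begin{equation}\label{eq:lambda}
  \lambda_{k_t} = \sigma_k\omega_t \qquad\text{and}\qquad \lambda_k = c\lambda_{k_s} = \sigma_{k+1}\omega_s = \lambda_{k_s} - \beta_k .
\end{equation}
By Lemma~\ref{lem:alternate}, each neighbor~$t$ of~$s$ occurs exactly once between~$k_s$ and~$k$, namely at~$k_t$.

\begin{lemma}\label{lem:knitting}
  We have $\gvec(u_k) = \lambda_k$ for all $k \in [m]$.
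  For $k > n$ and $s = q_k$,
  \begin{equation}\label{eq:exchange}
    u_{k_s}u_k = \y^{\beta_k} + \prod_{t \neq s} u_{k_t}^{-a_{ts}} .
  \end{equation}
\end{lemma}

\begin{proof}
  Mutate the initial seed in the directions $q_{n+1},\dots,q_m$, in this order.
  We show by induction on $k \geq n+1$ that the seed reached after $q_{n+1},\dots,q_{k-1}$ has exchange matrix~$\sfM_{c^{(k)}}$ and satisfies
  \[
    z_t = u_{k_t}, \qquad \cvec_t = \sigma_k\alpha_t, \qquad \gvec_t = \sigma_k\omega_t .
  \]
  This is clear for $k = n+1$.
  Assume it for~$k$, and mutate at $s = q_k$.
  The $c$-vector $\cvec_s = \beta_k$ is a positive root.
  As~$s$ is initial in~$c^{(k)}$, we have $b_{st} = -a_{st} \geq 0$ and $b_{ts} = a_{ts} \leq 0$ for $t \neq s$.
  So the exchange matrix only changes signs in row and column~$s$, and becomes~$\sfM_{c^{(k+1)}}$.
  By~\eqref{eq:cmut}, \eqref{eq:gmut} and~\eqref{eq:mesh}, the new $c$- and $g$-vectors are $\sigma_ks\alpha_t$ and $\sigma_ks\omega_t$.
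  Moreover,~\eqref{eq:zmut} is~\eqref{eq:exchange} with~$z_s'$ in place of~$u_k$.

  It remains to see that $z_s' = u_k$, that is, $\dvec(z_s') = \beta_k$.
  Cluster variables are subtraction-free expressions, so their lowest terms in any one variable do not cancel in a sum.
  The exchange relation therefore gives, coordinatewise,
  \[
    \beta_{k_s} + \dvec(z_s') = \Big[\sum_{t \neq s} (-a_{ts})\beta_{k_t}\Big]_+ .
  \]
  Taking the positive part deletes exactly the terms with $k_t \leq n$.
  Indeed, for such~$t$ we have $\beta_{k_t} = -\alpha_t$, and~$\alpha_t$ occurs in none of the positive roots $\beta_{n+1},\dots,\beta_{k-1}$ because~$t$ is not among $q_{n+1},\dots,q_{k-1}$.
  With $p = \max(k_s,n)$, the right-hand side is thus
  \[
    \sum_{p < l < k} (-a_{q_ls})\beta_l = \sum_{p < l < k} (\sigma_{l+1} - \sigma_l)\alpha_s = \beta_k - \sigma_{p+1}\alpha_s = \beta_k + \beta_{k_s}. \qedhere
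  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vectors}]
  Lemmas~\ref{lem:knitting} and~\ref{lem:duality}\eqref{it:inside} give $\gvec(u_i) = \lambda_i = \Weight{I}{i}$.
  These weights form a basis of the weight lattice, because their dual basis consists of coroots.

  Put $d_s = \ip{\alpha_s}{\alpha_s}/2$.
  The relation $d_sb_{st} = -d_tb_{ts}$ holds for~$\sfM_c$, and hence in every seed.
  Call a seed \emph{good} if its $c$-vectors form a basis of the root lattice and
  \[
    \ip{\gvec_s}{\cvec_t} = d_s\delta_{st} \qquad\text{for all } s,t \in \sref.
  \]
  The initial seed is good.
  In a good seed with facet~$I$, the $c$-vector of~$u_i$ is a positive multiple of~$\Root{I}{i}$ by Lemma~\ref{lem:duality}\eqref{it:dual}.
  Both vectors are primitive in the root lattice, so they are equal.
  Thus the theorem holds for good seeds.

  In particular, \eqref{eq:cmut} and~\eqref{eq:gmut} apply to every mutation of a good seed.
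  After mutating at~$s$, the $c$-vectors again form a lattice basis, $\ip{\gvec_s'}{\cvec_s'} = d_s$, and
  \[
    \ip{\gvec_s'}{\cvec_t'} = -d_s[\varepsilon b_{st}]_+ + d_t[-\varepsilon b_{ts}]_+ = 0 \qquad (t \neq s).
  \]
  The other $g$-vectors are orthogonal to~$\cvec_s$, so their pairings do not change.
  The new seed is therefore good, and by induction so is every seed.
\end{proof}

\section{Proof of Theorems~\ref{thm:newton} and~\ref{thm:lattice}}

\subsection{$F$-polynomials from the weight function}

By Lemma~\ref{lem:duality}\eqref{it:dual}, the vectors~$\lambda_i$ with~$i$ in a facet~$I$ span the full-dimensional simplicial cone
\[
  C_I = \big\{ f \in V \;:\; \ip{f}{\Root{I}{i}} \geq 0 \text{ for all } i \in I \big\}.
\]

\begin{proposition}\label{prop:support}
  Let~$I$ be a facet, $f \in C_I$ and $k \in [m]$.
  The maximum~$h_k$ of $\ip{f}{\cdot\,}$ on $\lambda_k + \Newton(\F_k)$ equals $\ip{f}{\Weight{I}{k}}$.
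\end{proposition}

\begin{proof}
  We use induction on~$k$.
  For $k \leq n$, we have $\F_k = 1$ and $\Weight{I}{k} = \omega_{s_k} = \lambda_k$.
  Let $k > n$, and put $s = q_k$, $l = k_s$ and $r = \Root{I}{l}$.

  Set $\x = \mathbf{1}$ in~\eqref{eq:exchange} and compare Newton polytopes.
  Being subtraction-free, $F$-polynomials have positive coefficients at the vertices, so no vertex cancels in the sum.
  By~\eqref{eq:mesh} and~\eqref{eq:lambda}, we have $\lambda_l + \lambda_k = 2\lambda_l - \beta_k = \sum_{t \neq s}(-a_{ts})\lambda_{k_t}$.
  Hence
  \[
    h_l + h_k = \max\Big( 2\ip{f}{\lambda_l},\ \sum_{t \neq s}(-a_{ts})h_{k_t} \Big).
  \]
  For a neighbor~$t$ of~$s$, the position~$k_t$ is the first occurrence of~$t$ after~$l$, so $\Weight{I}{k_t} = \pi_l\omega_t$.
  Thus $\sum_{t \neq s}(-a_{ts})\Weight{I}{k_t} = 2\Weight{I}{l} - r$ by~\eqref{eq:mesh}, and the induction hypothesis gives
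  \begin{equation}\label{eq:max}
    h_k = \max\big( \ip{f}{2\lambda_l - \Weight{I}{l}},\ \ip{f}{\Weight{I}{l} - r} \big).
  \end{equation}

  The first case is $l \in I$.
  Then $\Weight{I}{k} = \Weight{I}{l} = \lambda_l$ and $\ip{f}{r} \geq 0$, so~\eqref{eq:max} is the claim.

  The second case is $l \notin I$.
  Then $\Weight{I}{k} = \Weight{I}{l} - r$, so we need the second entry of~\eqref{eq:max} to be at least the first.
  Their difference is
  \[
    \delta = \ip{f}{\Weight{I}{l} + \Weight{I}{k} - 2\lambda_l}.
  \]
  By linearity, it suffices to prove $\delta \geq 0$ for $f = \lambda_i$ with $i \in I$.
  We apply Lemma~\ref{lem:duality}\eqref{it:outside}.
  \begin{itemize}
    \item If $l < i$, then $\ip{\lambda_i}{\Weight{I}{l}} = \ip{\lambda_i}{\lambda_l}$, so $\delta = -\ip{\lambda_i}{r}$.
    \item If $l > i$, then $\ip{\lambda_i}{\Weight{I}{k}} = \ip{c\lambda_i}{c\lambda_l} = \ip{\lambda_i}{\lambda_l}$, so $\delta = \ip{\lambda_i}{r}$.
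  \end{itemize}
  Finally, $\ip{\lambda_i}{r} = \ip{\omega_{q_i}}{\pi_i^{-1}\pi_l\alpha_{q_l}}$ by Lemma~\ref{lem:duality}\eqref{it:inside}.
  Since the complement of~$I$ is reduced, the root $\pi_i^{-1}\pi_l\alpha_{q_l}$ is negative for $l < i$ and positive for $l > i$.
  So $\delta \geq 0$ in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:newton}]
  The cones~$C_I$ cover~$V$.
  Indeed, mutation negates a $c$-vector, so by Theorem~\ref{thm:vectors} each wall of each cone is shared with a cone on its other side.
  After removing from~$V$ all faces of codimension at least two, a connected dense set remains, in which the union of the cones is open and closed.

  By Proposition~\ref{prop:support}, a vector in the interior of~$C_I$ is maximized on $\Newton(\F_k)$ exactly at $\Weight{I}{k} - \lambda_k$.
  As the cones cover~$V$, these points are all the vertices.

  It remains to show that $\Weight{\antigreedy}{k} = \lambda_k$.
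  The last seed in the proof of Lemma~\ref{lem:knitting} has the $c$-vectors~$\wo\alpha_t$.
  For its facet~$J$, the roots $\Root{J}{j}$ with $j \in J$ are thus the negative simple roots.
  If~$j$ is the first position where another facet~$I$ differs from~$J$, then $\Root{I}{j} = \Root{J}{j}$.
  This root is positive, since~$j$ lies outside one of the two facets.
  So $j \in I \smallsetminus J$, which shows that $J = \antigreedy$.
  Now~$C_J$ is the antidominant chamber, and~$\F_k$ is a polynomial with constant term $u_k(\mathbf{1},\mathbf{0}) = 1$.
  The vertex $\Weight{J}{k} - \lambda_k$ is therefore~$0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice} in type~$A_n$]
  Let $k > n$.
  The cone of~$\greedy$ is spanned by the fundamental weights, and $\Weight{\greedy}{k} - \lambda_k = \sigma_k\omega_{q_k} - \lambda_k = \beta_k$ by~\eqref{eq:lambda}.
  By Proposition~\ref{prop:support}, all exponents of~$\F_k$ lie coordinatewise between~$0$ and~$\beta_k$.
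  In type~$A_n$, this places $\Newton(\F_k)$ in the unit cube.
  Each of its lattice points is then a vertex, and so an exponent.
\end{proof}

\subsection{$F$-polynomials from extremal weight vectors}

This subsection is needed only for Theorem~\ref{thm:lattice} outside type~$A_n$.
Fix $k > n$ and put $\omega = \omega_{q_k}$.
Consider the complex semisimple Lie algebra with root system~$\Phi$, with raising operators~$X_t$ and lowering operators~$Y_t$.
Its irreducible module of highest weight~$\omega$ carries a positive definite Hermitian form for which~$X_t$ and~$Y_t$ are adjoint and distinct weight spaces are orthogonal.
For $\mu \in W\omega$, let~$v_\mu$ be a unit vector of weight~$\mu$.
The following formula is stated in~\cite{YZ08} in terms of principal generalized minors; the index~$i$ stands for~$s_i$.

\begin{theorem}[{\cite[Theorems~1.10 and~1.12]{YZ08}}]\label{thm:YZ}
  A cluster variable of $\Alg(W,c)$ with $g$-vector $\mu \in W\omega$ has the $F$-polynomial
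  \[
    \big( \exp(Y_1)\cdots\exp(Y_n)\exp(y_nX_n)\cdots\exp(y_1X_1)\,v_\mu,\ v_\mu \big).
  \]
\end{theorem}

For a Coxeter element $c' = t_1\cdots t_n$ and $\mu \in W\omega$, define
\[
  A(c',\mu) = \big\{ e \in \ZZ_{\geq 0}^{\sref} \;:\; X_{t_n}^{e_{t_n}}\cdots X_{t_1}^{e_{t_1}}v_\mu \neq 0 \big\}.
\]
This set does not depend on the reduced word for~$c'$.
By adjointness, the coefficient of~$\y^e$ in Theorem~\ref{thm:YZ} is a positive multiple of $\|X_n^{e_n}\cdots X_1^{e_1}v_\mu\|^2$.
So $A(c,\lambda_k)$ is the set of exponents of~$\F_k$.
We call a set of lattice points \Dfn{saturated} if it contains every lattice point of its convex hull.

\begin{lemma}\label{lem:saturated}
  Let~$s$ be initial in~$c'$, and let $p = \ip{\mu}{\alpha_s^\vee} \geq 0$.
  If $A(sc's,\mu)$ is saturated, then so is $A(c',s\mu)$.
\end{lemma}

\begin{proof}
  Write $c' = st_2\cdots t_n$.
  For $e \in \ZZ_{\geq 0}^{\sref \smallsetminus \{s\}}$, put $X^e = X_{t_n}^{e_{t_n}}\cdots X_{t_2}^{e_{t_2}}$, and let~$D$ be the set of those~$e$ with $X^ev_\mu \neq 0$.
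  For the copy of~$\mathfrak{sl}_2$ generated by~$X_s$ and~$Y_s$, the vector~$X^ev_\mu$ has weight $\nu(e) = p + \sum_{t \neq s} a_{st}e_t$, which is an affine function of~$e$.
  For $e \in D$, let~$\eta(e)$ be the largest~$j$ with $X_s^jX^ev_\mu \neq 0$.
  Decomposing into irreducible $\mathfrak{sl}_2$-modules shows that the largest~$j$ with $Y_s^jX^ev_\mu \neq 0$ is $\eta(e) + \nu(e)$.

  The vectors~$v_\mu$ and~$v_{s\mu}$ are the highest and the lowest vector of an irreducible $\mathfrak{sl}_2$-module of dimension $p+1$.
  So $X_s^{p-j}v_{s\mu}$ is a nonzero multiple of $Y_s^jv_\mu$ for $0 \leq j \leq p$, while $X_s^{p+1}v_{s\mu} = Y_s^{p+1}v_\mu = 0$.
  Since~$Y_s$ commutes with~$X^e$, we obtain, writing the $s$-coordinate first,
  \begin{align*}
    A(sc's,\mu) &= \{ (j,e) \;:\; e \in D,\ 0 \leq j \leq \eta(e) \}, \\
    A(c',s\mu)  &= \{ (p-j,e) \;:\; e \in D,\ 0 \leq j \leq \eta(e) + \nu(e) \}.
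  \end{align*}

  Let $(p-j,e)$ be a lattice point in the convex hull of the second set.
  Then~$e$ is a convex combination $\sum_a \theta_a e^{(a)}$ of points of~$D$ such that $0 \leq j \leq H + \nu(e)$, where $H = \sum_a \theta_a\eta(e^{(a)})$.
  The convex hull of the first set contains $(0,e)$ and $(H,e)$, and hence the lattice point $([j-\nu(e)]_+,e)$ between them.
  By assumption, this point belongs to the first set.
  Thus $e \in D$ and $j - \nu(e) \leq \eta(e)$, so $(p-j,e)$ belongs to the second set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
  For $n < l \leq k+1$, put $\mu_l = q_l\cdots q_k\,\omega$.
  The set $A(c^{(k+1)},\mu_{k+1}) = \{0\}$ is saturated.
  For $n < l \leq k$, the letter~$q_l$ is initial in~$c^{(l)}$, and $\ip{\mu_{l+1}}{\alpha_{q_l}^\vee} \geq 0$ because $q_l\cdots q_k$ is reduced.
  By Lemma~\ref{lem:saturated} and descending induction, every $A(c^{(l)},\mu_l)$ is saturated.
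  For $l = n+1$, this set is $A(c,\lambda_k)$ by~\eqref{eq:lambda}.
\end{proof}

\end{document}
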